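# On the blowup of compacton-anticompacton collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Rosenau-Hyman $K(2,2)$ equation with hyperviscosity suggest that a compacton and its anticompacton blow up when they collide, whereas the corresponding Cooper-Shepard-Sodano (CSS) pair annihilates. We prove finite-time blowup for the $K(p,p)$ equation with flux $|u|^p$, for every real $p>1$. On a periodic domain whose length is not a multiple of $2\pi$, a pair with speeds $\pm c$ reaches infinite amplitude by time $C/c$ whenever the hyperviscosity satisfies $0<\eta\le c/C$. The constant $C$ depends only on $p$ and on the period. The main step is a lower bound on the dissipation near the collision point, obtained by induction over scales. We also show that the hyperviscous CSS $L(3,1)$ equation is globally well posed and that its colliding pairs decay to zero.

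## I. Introduction

Compactons are traveling waves of compact support, produced by dispersion that degenerates at zero amplitude. They were found by Rosenau and Hyman (RH) [1], and a Lagrangian family with similar waves was introduced by Cooper, Shepard and Sodano [2]. Numerical studies usually add a small fourth-order dissipation and impose periodic boundary conditions. We study the resulting equations on a circle of length $L$:

$$K(p,p):\quad u_t+(|u|^p)_x+(|u|^p)_{xxx}+\eta\,u_{xxxx}=0,\tag{1}$$

$$L(3,1):\quad u_t+uu_x-\alpha(u_x^2)_x+\alpha(u^2)_{xxx}+\eta\,u_{xxxx}=0,\tag{2}$$

with $p>1$ and $\alpha,\eta>0$. For even integer $p$, Eq. (1) is the hyperviscous RH equation. For other $p$, the flux $|u|^p$ is the extension in which anticompactons travel to the left. The odd extension $|u|^{p-1}u$ is a different model, with numerically robust collisions [3].

Throughout, $\beta=1/(p-1)$, so that $p\beta=\beta+1$. For $\eta=0$, Eq. (1) has the compacton $U_c(x-ct)$ and the anticompacton $-U_c(x+ct)$, where

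$$U_c(y)=\Big(\frac{2pc}{p+1}\Big)^{\beta}\cos^{2\beta}\Big(\frac{y}{2p\beta}\Big),\qquad |y|\le \ell=\pi p\beta,$$

and $U_c=0$ elsewhere. The profile satisfies

$$U_c^p+(U_c^p)''=c\,U_c .\tag{3}$$

The CSS profile is $U_c(y)=3c\cos^2(y/\sqrt{24\alpha})$ for $|y|\le\ell=\pi\sqrt{6\alpha}$. In both cases, a collision starts from

$$u_0(x)=U_c(x+a)-U_c(x-a),\qquad \ell\le a\le L/2-\ell .\tag{4}$$

Besides its four local conservation laws [4], the inviscid RH equation has the nonlocal momentum of Rosenau and Zilburg [5,6],

$$N(u)=\int u\,(1+\partial_x^2)^{-1}u\,dx=L\sum_{k\in(2\pi/L)\mathbb Z}\frac{|\hat u_k|^2}{1-k^2}.\tag{5}$$

This quadratic form is indefinite, while the CSS momentum $\int u^2dx$ is positive. The difference accounts for the two outcomes below.

Cardenas, Mihaila, Cooper and Saxena [7] simulated the data (4), following an observation of blowup in a fifth-order model [8]. They reported blowup for $K(2,2)$ and annihilation for $L(3,1)$, and remarked that blowup is also seen for $1<p<3$. The closest rigorous results concern $\eta=0$. Zilburg and Rosenau [9] proved that smooth, nonnegative, compactly supported solutions lose smoothness. Their theorem does not apply to compactons and does not decide whether the amplitude diverges. Galaktionov and Pohozaev [10] developed test-function proofs of blowup for unregularized third-order equations. We know of no published proof of blowup for the collision (4).

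Here we prove that the collision blows up for every $p>1$, within a time bounded independently of small $\eta$. This follows from a criterion that applies to all odd data with large $N$. In outline, hyperviscosity *increases* $e^{2\eta t}N$. The time average of $|u|^p$ is nearly uniform in space, but symmetry forces $u(0,t)=0$. Reconciling these facts requires dissipation, which increases $N$ further. For $p>2$, brief spikes could in principle carry the average of $|u|^p$ with almost no dissipation. Most of the work goes into excluding them.

Several tools have precedents. Test functions concentrated at the zero of an odd solution were used for the Kuramoto-Sivashinsky equation by Nicolaenko, Scheurer and Temam [11]; see [12] for backward blowup in that equation. At small scales, the primitive of $u$ obeys the surface growth equation. For that equation, nonlinear multipliers of the primitive appear in [13]. Scaled local quantities appear in the partial regularity theory of [14] for $p=2$ and [15] for $p<7/3$.

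Section II derives the estimates. Section III states and proves the results, and Sec. IV summarizes them and lists what remains open.

## II. Analytical approach

In this section $L>2\pi$ and $L\notin2\pi\mathbb Z$, so that (5) is well defined. If $u$ solves (1), then $\eta^{-\beta}u(x,t/\eta)$ solves it with $\eta=1$. We therefore set $\eta=1$. We write $\|\cdot\|_q$ for the $L^q$ norm over one period.

### A. Solutions and the momentum balance

Let $S(t)=e^{-t\partial_x^4}$. For $t\le1$, the operator $\partial_x^jS(t)$ has norm at most $Ct^{-j/4}$ on $L^\infty$. Hence

$$u(t)=S(t)u_0-\int_0^t(\partial_x+\partial_x^3)S(t-s)\,|u(s)|^p\,ds$$

is solvable by contraction in the continuous functions, for a time depending only on $\|u_0\|_\infty$. This gives a unique maximal solution on $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$. Odd data give odd solutions, because $u\mapsto-u(-x,t)$ is a symmetry.

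The integral gains any number of Sobolev derivatives less than one. Thus $u$ is locally bounded in $H^{2/3}$ for $t>0$. The same holds for $|u|^p$, and a second application gives a local bound in $H^{4/3}$. It follows that $u\in C((0,T^*);H^1)$ and $u_t\in C((0,T^*);H^{-3})$, which is all the regularity we use.

Pair (1) with $(1+\partial_x^2)^{-1}u\in H^3$. The nonlinear terms give $\int|u|^pu_x\,dx=0$. Since $-k^4/(1-k^2)=1+k^2-1/(1-k^2)$, we obtain

$$\frac{d}{dt}\big(e^{2t}N\big)=2e^{2t}\big(\|u\|_2^2+\|u_x\|_2^2\big).\tag{6}$$

Only finitely many terms of (5) are positive, so

$$N(u)\le C\|u\|_1^2\le C\|u\|_p^2.\tag{7}$$

We also use a standard iteration lemma [16]. Let $X\ge0$ be bounded, and suppose that

$$X(R)\le\tfrac12X(R')+A(R'-R)^{-m}+B\qquad(R_0\le R<R'\le R_1).$$

Then

$$X(R_0)\le C_m\big[A(R_1-R_0)^{-m}+B\big].\tag{8}$$

To see this, iterate along the points $R_1-(2/3)^{j/m}(R_1-R_0)$, $j=0,1,\dots$

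### B. Estimates near the collision point

Fix an odd solution. For $0<r\le1/4$ and a time window $[t_0-4r^4,t_0+4r^4]\subset(0,T^*)$, set $v(x,t)=r^\beta u(rx,t_0+r^4t)$. Then

$$v_t+(r^2\partial_x+\partial_x^3)|v|^p+v_{xxxx}=0.\tag{9}$$

Define the averaged flux and the dissipation by

$$w(s,R)=\frac1s\int_{-R}^{R}\!\int_0^s|v|^p\,dx\,dt,\qquad b=\int_{-4}^{4}\!\int_{-L/2r}^{L/2r}v_x^2\,dx\,dt .$$

Since $v(0,t)=0$,

$$\int_{-4}^4v(x,t)^2\,dt\le|x|\,b\qquad(|x|\le L/2r).\tag{10}$$

The first lemma shows that a bounded flux cannot be carried by spikes.

**Lemma 1.** *For each $M$ there is $b_0=b_0(p,M)>0$ such that $w(2,2)\le M$ and $b\le b_0$ imply $w(1,1)\le1$.*

*Proof.* Assume $b\le1$. In this proof constants depend only on $p$ and $M$. For $p\le2$ the claim follows from (10) and Hölder's inequality. For $p>2$, put

$$Q_R=(-R,R)^2,\qquad X(R)=\iint_{Q_R}|v|^{p+1}.$$

It suffices to show $X(1)\le C$, because interpolation with (10) then gives $w(1,1)\le Cb^{1/(p-1)}$.

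*Step 1: the primitive.* Write $f=|v|^p$. Adding a function of time to the mean-zero primitive of $v$, we obtain $g$ with $g_x=v$ and

$$g_t+r^2f+(f+v_x)_{xx}=0.\tag{11}$$

By (10), there is $t_*\in(-2,2)$ with $\int_{-2}^2|v(x,t_*)|\,dx\le C$. Add a constant to $g$ so that $g(0,t_*)=0$. Integrating (11) from $t_*$ gives

$$\Big|\int g(x,t)\varphi(x)\,dx\Big|\le C\|\varphi\|_{C^2}\qquad\big(|t|<2,\ \varphi\in C_c^\infty(-2,2)\big).$$

Let $1\le R<R+d\le2$ and $|x|\le R$. Let $y(t)$ be the norm of $v(\cdot,t)$ in $L^{p+1}(-R-d,R+d)$. Taking for $\varphi$ a mollifier of width $\delta\le d$ centered at $x$, we find

$$|g(x,t)|\le C\delta^{-3}+\int_{x-\delta}^{x+\delta}|v|\le C\big(\delta^{-3}+\delta^{1/2}y(t)\big).$$

The choice $\delta=\min(d,y^{-2/7})$ gives $|g|\le C(d^{-3}+y^{6/7})$. With $\langle g\rangle=(1+g^2)^{1/2}$ and $m=8(p+1)/7$, it follows that

$$\iint_{Q_R}\langle g\rangle^{m}\le C\big(d^{-3m}+X(R+d)^{48/49}\big).\tag{12}$$

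*Step 2: a gain of integrability.* Define $G$ by $G'''(s)=\langle s\rangle^{-8/7}$ and $G(0)=G'(0)=G''(0)=0$. Then $G''$ is bounded, $|G'(s)|\le C|s|$ and $|G(s)|\le Cs^2$. Take a cutoff $0\le\zeta\le1$, supported in $Q_{R+d}$ and equal to one on $Q_R$, with $|\zeta_t|+|\zeta_x|+|\zeta_{xx}|\le Cd^{-2}$.

Test (11) with $\zeta G'(g)$. This is justified by mollification, since $g\in C_tH^2\cap C^1_tH^{-2}$. Using $fv_x=(vf)_x/(p+1)$, we get

$$\begin{aligned}\frac{p}{p+1}\iint\zeta G'''|v|^{p+2}=\iint\Big[&\zeta_tG-(r^2\zeta+\zeta_{xx})G'f-\frac{2p+1}{p+1}\,\zeta_xG''vf\\&-v_x\big(\zeta G''v_x+\zeta G'''v^2+2\zeta_xG''v+\zeta_{xx}G'\big)\Big],\end{aligned}$$

where $G$ and its derivatives are evaluated at $g$.

Since $p>2$, we have $|v_x|v^2\le v_x^2+\frac14|v|^{p+2}+C$, so the part containing $|v|^{p+2}$ can be absorbed on the left. By Young's inequality, all remaining terms are bounded by $Cd^{-2}(v_x^2+|v|^{p+1}+\langle g\rangle^{p+1})$. As $b\le1$, there is $C_1\ge1$ with

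$$\iint_{Q_R}\langle g\rangle^{-8/7}|v|^{p+2}\le C_1d^{-2}\Big(X(R+d)+\iint_{Q_{R+d}}\langle g\rangle^m\Big).\tag{13}$$

*Step 3: absorption.* For any $\lambda>0$, comparing $|v|$ with $\lambda\langle g\rangle^{8/7}$ shows that

$$|v|^{p+1}\le\lambda^{-1}\langle g\rangle^{-8/7}|v|^{p+2}+\lambda^{p+1}\langle g\rangle^m .$$

Take $\lambda=4C_1d^{-2}$ and suppose $R+2d\le2$. Apply (13), and then (12) with $R+d$ in place of $R$:

$$\begin{aligned}X(R)&\le\tfrac14X(R+2d)+Cd^{-2(p+1)}\big(d^{-3m}+X(R+2d)^{48/49}\big)\\&\le\tfrac12X(R+2d)+Cd^{-98(p+1)}.\end{aligned}$$

Since $v$ is continuous, $X(2)$ is finite, and (8) gives $X(1)\le C$. ∎

The second lemma compares the flux on three widths.

**Lemma 2.** *If $\Lambda\ge4$, $r\le1/\Lambda$ and $1\le R\le7/2$, then*

$$w(2,R)\le w(1/\Lambda,R+\tfrac14)+5\Lambda^{-2}w(\Lambda,4)+C_\Lambda\sqrt b ,\tag{14}$$

*where $C_\Lambda$ depends only on $\Lambda$.*

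*Proof.* Let $\theta(t)$ equal one for $|t|\le R$, vanish for $|t|\ge R+\frac14$, and be linear in between. Set

$$V=\int\theta|v|^p\,dt,\qquad Y=\int\theta v\,dt,\qquad Z=\int\theta'v\,dt.$$

By (9), the even function $\tilde V=V+Y'$ satisfies

$$\tilde V''+r^2\tilde V=\text{const}+e,\qquad e(x)=\int_0^xZ\,d\xi+r^2Y'(x).$$

Solving this equation gives $V=c_1+c_2(1-\cos rx)+E$, with constants $c_1,c_2$ and

$$E(x)=-Y'(x)+\int_0^x\frac{\sin r(x-\xi)}{r}\,e(\xi)\,d\xi .$$

By (10) and the definition of $b$, we have $\|E\|_{L^2(0,\Lambda)}\le C_\Lambda\sqrt b$.

Let $\bar V(s)$ be the average of $V$ over $(0,s)$, and let $q(z)=1-(\sin z)/z$. For $s=1/\Lambda,\ 2,\ \Lambda$,

$$|\bar V(s)-c_1-c_2\,q(rs)|\le C_\Lambda\sqrt b .$$

On $[0,1]$ the function $q$ is increasing and lies between $z^2/7$ and $z^2/6$. Hence $q(2r)=(1-\lambda)q(r/\Lambda)+\lambda q(r\Lambda)$, with

$$0\le\lambda\le q(2r)/q(r\Lambda)\le5\Lambda^{-2}.$$

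Therefore $\bar V(2)\le(1-\lambda)\bar V(1/\Lambda)+\lambda\bar V(\Lambda)+C_\Lambda\sqrt b$. Since $V\ge0$, this implies (14). ∎

### C. Induction over scales

**Proposition 3.** *There are $\Lambda\ge16$ and $\kappa>0$, depending only on $p$, such that for every $r\le1/\Lambda$ and every window contained in $(0,T^*)$,*

$$w(1,1)\le1+\kappa b+\Lambda^{-1}w(\Lambda,4).\tag{15}$$

We first record a summed form of (15) in the original variables. For a time interval $I$, put

$$W(s;I)=\frac1s\int_I\!\int_0^s|u|^p\,dx\,dt,\qquad D(I)=\int_I\|u_x\|_2^2\,dt.$$

Then $w(s,R)=r^{\beta-3}W(rs;[t_0-Rr^4,t_0+Rr^4])$, and $b$ is $r^{2\beta-3}$ times the value of $D$ on the window.

Cover $I$ by at most $1+|I|/(2r^4)$ adjacent intervals of length $2r^4$. Their fourfold enlargements overlap at most four times almost everywhere, and lie in the $5r^4$-neighborhood $I^+$ of $I$. If (15) holds at scale $r$ for all windows in $I^+$, summation gives

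$$W(r;I)\le r^{-p\beta}(|I|+r^4)+4\kappa r^\beta D(I^+)+4\Lambda^{-1}W(\Lambda r;I^+).\tag{16}$$

*Proof of Proposition 3.* Restrict to windows inside a fixed compact subinterval of $(0,T^*)$. There $u$ is bounded, so $w(1,1)\le2r^{p\beta}\sup|u|^p\le1$ for all sufficiently small $r$. It therefore suffices to deduce (15) at scale $r$ from (15) at scale $r/\Lambda$, with $\Lambda$ and $\kappa$ independent of the subinterval.

Apply (16) at scale $r/\Lambda$ and return to the variables of $v$. For $R\le15/4$,

$$w(1/\Lambda,R)\le9\Lambda^{p\beta}+4\kappa\Lambda^{-\beta}b+4\Lambda^{-1}w(1,R+\tfrac14).$$

Insert this into (14) and use $w(1,\cdot)\le2w(2,\cdot)$. For $1\le R\le7/2$,

$$w(2,R)\le\frac8\Lambda\,w(2,R+\tfrac12)+\Gamma,$$

$$\Gamma=4\kappa\Lambda^{-\beta}b+5\Lambda^{-2}w(\Lambda,4)+\tfrac14M(1+b),$$

where $M$ depends only on $p$ and $\Lambda$.

Use this inequality at $R=2,\frac52,3$, and then the trivial bound $w(2,\frac72)\le\frac\Lambda2w(\Lambda,4)$. Since $8/\Lambda\le\frac12$, we get $w(2,2)\le256\Lambda^{-2}w(\Lambda,4)+2\Gamma$. Thus

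$$2w(2,2)\le16\kappa\Lambda^{-\beta}b+532\Lambda^{-2}w(\Lambda,4)+M(1+b).$$

Choose $\Lambda\ge1064$ with $\Lambda^\beta\ge64$. This fixes $M$. Next choose $\kappa\ge\max\{4M,\,2M/b_0(p,M)\}$. Writing $H=\kappa b+\Lambda^{-1}w(\Lambda,4)$, we have

$$w(1,1)\le2w(2,2)\le M+\tfrac12H.$$

If $H\ge2M$, then $w(1,1)\le H$. If $H<2M$, then $w(2,2)\le M$ and $b\le b_0$, so Lemma 1 gives $w(1,1)\le1$. In both cases (15) holds. ∎

### D. A lower bound on the dissipation

We now transfer the estimate from the collision point to the whole circle.

**Proposition 4.** *Let $0<\rho\le1/\Lambda$ and $J=[t,t+3\rho]\subset(0,T^*)$. Let $J'$ be the middle third of $J$. Then*

$$\int_{J'}\|u\|_p^p\,dt\le C_2\big(\rho^{-\beta}+\rho^\beta D(J)\big),\tag{17}$$

*where $C_2$ depends only on $p$ and $L$.*

*Proof.* For $0<s\le1$, let $\chi$ be the mean-zero periodic solution of

$$\chi'+\chi'''=\frac1L-\frac1{2s}\mathbf 1_{(-s,s)}.$$

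It exists because the right side has mean zero and $k=\pm1$ is not a wave number. The Fourier coefficients of the right side are bounded by $1/L$. Hence $\|\chi\|_\infty+\|\chi'\|_\infty\le C$ and $\|\chi'''\|_2\le Cs^{-1/2}$. Equation (1) gives

$$\frac d{dt}\int u\chi\,dx=\frac1L\|u\|_p^p-\frac1s\int_0^s|u|^p\,dx+\int u_x\chi'''\,dx.\tag{18}$$

Write $F(I)=L^{-1}\int_I\|u\|_p^p\,dt$, and let $I_r$ be the $r$-neighborhood of an interval $I$. Let $\theta$ equal one on $I$ and fall linearly to zero across $I_r\setminus I$. For $r\le1/\Lambda$ and $s\in\{r,\Lambda r\}$, integrating (18) against $\theta$ gives

$$\begin{aligned}\Big|\int\theta\Big(\frac1L\|u\|_p^p-\frac1s\int_0^s|u|^p\,dx\Big)dt\Big|&\le Cr^{-1/p}F(I_r)^{1/p}+Cr^{-1/2}\int_{I_r}\|u_x\|_2\,dt\\&\le\tfrac18F(I_r)+C\big(r^{-p\beta}|I_r|+r^\beta D(I_r)\big).\end{aligned}\tag{19}$$

The last line uses Young's inequality, $p\beta-\beta=1$ and $|I_r|\ge r$.

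Suppose $I_{3r}\subset J$, and put $\mathcal E=\rho\,r^{-p\beta}+\rho^\beta D(J)$. We apply (19) with $s=r$, then (16), then (19) on $I_{2r}$ with $s=\Lambda r$. Since $r\le\rho$ and $5r^4\le r$, these give

$$\begin{aligned}F(I)&\le W(r;I_r)+\tfrac18F(I_{3r})+C\mathcal E,\\W(r;I_r)&\le4\Lambda^{-1}W(\Lambda r;I_{2r})+C\mathcal E,\\W(\Lambda r;I_{2r})&\le\tfrac98F(I_{3r})+C\mathcal E.\end{aligned}$$

Hence $F(I)\le\frac12F(I_{3r})+C\mathcal E$.

Finally, take $I=J'_R$ and $3r=R'-R$, where $0\le R<R'\le\rho$. Applying (8) to $X(R)=F(J'_R)$ yields $F(J')\le C(\rho^{1-p\beta}+\rho^\beta D(J))$, which is (17). ∎

## III. Results and discussion

We restore the parameter $\eta$ and begin with the RH equation.

**Theorem 1 (blowup).** *Let $p>1$, $L>2\pi$ and $L\notin2\pi\mathbb Z$. There is $C_*=C_*(p,L)$ with the following property. Let $\eta>0$, and let $u_0$ be continuous, odd and $L$-periodic, with*

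$$N_0=N(u_0)>0,\qquad N_0^{(p-1)/2}\ge C_*\eta .$$

*Then the solution of (1) satisfies*

$$T^*\le C_*N_0^{-(p-1)/2},\qquad\lim_{t\uparrow T^*}\|u(t)\|_\infty=\infty .$$

*Proof.* The statement is invariant under the scaling of Sec. II, so let $\eta=1$. By (6), $P(t)=e^{2t}N(u(t))$ is nondecreasing, and it is continuous on $[0,T^*)$.

Suppose that $\rho\le1/\Lambda$, that $J=[t,t+3\rho]\subset(0,T^*)\cap(0,1]$, and that

$$P(t)\ge A\rho^{-2\beta},\tag{20}$$

where $A$ is fixed below. Then $N\ge e^{-2}A\rho^{-2\beta}$ throughout $J$. By (7), there is $C_3=C_3(p,L)>0$ with

$$\int_{J'}\|u\|_p^p\,dt\ge C_3A^{p/2}\rho^{1-p\beta}=C_3A^{p/2}\rho^{-\beta}.$$

Fix $A$ so that $C_3A^{p/2}=2C_2$. Proposition 4 now forces $D(J)\ge\rho^{-2\beta}$, and (6) gives

$$P(t+3\rho)\ge(A+2)\rho^{-2\beta}=A(\gamma\rho)^{-2\beta},\qquad\gamma=\Big(\frac A{A+2}\Big)^{1/(2\beta)}<1.$$

Thus (20) holds again at time $t+3\rho$, with $\gamma\rho$ in place of $\rho$.

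Define

$$t_1=\rho_1=(A/N_0)^{(p-1)/2},\qquad t_{j+1}=t_j+3\rho_j,\qquad\rho_{j+1}=\gamma\rho_j .$$

The times $t_j$ increase to a limit $t_\infty\le4\rho_1/(1-\gamma)$. For $C_*$ large enough, the hypothesis ensures that $\rho_1\le1/\Lambda$ and $t_\infty\le C_*N_0^{-(p-1)/2}\le1$.

If $T^*>t_\infty$, induction gives $P(t_j)\ge A\rho_j^{-2\beta}\to\infty$. This contradicts the continuity of $P$ at $t_\infty$. Hence $T^*\le t_\infty$, and the amplitude diverges by the local theory of Sec. II A. ∎

**Corollary (the RH collision).** *Let $p>1$, $L\ge4\ell$ and $L\notin2\pi\mathbb Z$. There is $C=C(p,L)$ such that, for every $c>0$, every separation allowed in (4), and every $0<\eta\le c/C$, the amplitude of the solution of (1) with data (4) diverges at a time $T^*\le C/c$.*

*Proof.* The data are odd and continuous. By (3),

$$(1+\partial_x^2)^{-1}u_0=c^{-1}\big[U_c^p(x+a)-U_c^p(x-a)\big].$$

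The two waves do not overlap, so

$$N_0=\frac2c\int U_c^{p+1}\,dx=\nu_p\,c^{2\beta},$$

where $\nu_p>0$ depends only on $p$. For example, $\nu_2=160\pi/27$. Thus $N_0^{(p-1)/2}$ is a fixed multiple of $c$, and Theorem 1 applies. ∎

For $p=2$, these are the equation, boundary conditions and initial data simulated in [7]. The moving frame used there amounts to a translation. The compacton and the anticompacton contribute to $N$ with the same sign, although their masses cancel.

Neither the bound on $\eta$ nor the nonresonance condition can simply be dropped from Theorem 1. On mean-zero functions $S(t)$ decays exponentially, so the contraction of Sec. II A extends to all times when $\|u_0\|_\infty^{p-1}/\eta$ is small. Also, for $p=2$ and $L\in4\pi\mathbb Z$, the function

$$u=B\,e^{-\eta t/16}\sin(x/2)$$

is a global odd solution for every $B$. Its momentum $\frac43\|u\|_2^2$ can be arbitrarily large.

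The CSS equation behaves in the opposite way, and here ordinary energy estimates suffice.

**Theorem 2 (annihilation).** *Let $L,\alpha,\eta>0$, and let $u_0\in H^1$ be $L$-periodic with mean $\bar u$. The solution of (2) exists for all time and is smooth for $t>0$. With $k_1=2\pi/L$,*

$$\|u(t)-\bar u\|_2\le e^{-\eta k_1^4t}\|u_0-\bar u\|_2,\qquad\|u(t)-\bar u\|_\infty\le C\,e^{-\eta k_1^4t/2},$$

*where $C$ depends on $u_0$, $L$, $\alpha$ and $\eta$. In particular, the CSS pair (4) tends uniformly to zero.*

*Proof.* For $t\le1$,

$$\|\partial_xS(t)\phi\|_{H^1}\le Ct^{-5/8}\|\phi\|_1,\qquad\|\partial_x^3S(t)\phi\|_{H^1}\le Ct^{-3/4}\|\phi\|_{H^1}.$$

These bounds give local existence and uniqueness in $H^1$ by contraction, with continuation as long as the $H^1$ norm stays bounded. Repeated use of the integral equation gives smoothness for $t>0$.

The mean is conserved. Put $\tilde u=u-\bar u$. The nonlinear terms of (2) equal $uu_x+4\alpha u_xu_{xx}+2\alpha uu_{xxx}$, and their product with $u$ is $(u^3/3+2\alpha u^2u_{xx})_x$. Hence

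$$\tfrac12\frac d{dt}\|\tilde u\|_2^2=-\eta\|u_{xx}\|_2^2\le-\eta k_1^4\|\tilde u\|_2^2 .$$

This proves the first estimate, and shows that $\int_0^t\|u_{xx}\|_2^2\,dt'\le\|u_0-\bar u\|_2^2/(2\eta)$.

Multiplying (2) by $-u_{xx}$ and integrating by parts gives

$$\tfrac12\frac d{dt}\|u_x\|_2^2+\eta\|u_{xxx}\|_2^2=\int\tilde u\,u_{xx}\,(u_x-6\alpha u_{xxx})\,dx\le C\|u_x\|_2\|u_{xx}\|_2\|u_{xxx}\|_2 .$$

Therefore $\frac d{dt}\|u_x\|_2^2\le C\eta^{-1}\|u_{xx}\|_2^2\,\|u_x\|_2^2$. Gronwall's inequality bounds $\|u_x\|_2$ uniformly in time, so the solution is global. The second estimate follows from $\|\tilde u\|_\infty^2\le2\|\tilde u\|_2\|u_x\|_2$. ∎

The decay in Theorem 2 is dissipative, and its rate depends on $\eta$. The bound $\|u(t)\|_2\le\|u_0\|_2$, however, holds uniformly in $\eta$.

## IV. Conclusions

We have proved the contrast between RH and CSS collisions that was observed numerically in [7], and extended the blowup to every exponent $p>1$. On a nonresonant circle, the RH pair reaches infinite amplitude within a time that stays bounded as $\eta\to0$. The CSS pair exists globally and decays for every $\eta>0$. Hyperviscosity drains the positive CSS momentum, while it feeds the indefinite RH momentum.

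The constant $C_*$ depends on $L$ and has not been optimized. We therefore do not claim that the particular values of $\eta$ used in [7] lie below our threshold. The proof also does not locate the singularity or describe the shocks that precede it.

Three questions remain open here: blowup on the whole line, blowup for pairs with unequal speeds, and whether the CSS decay rate can be made independent of $\eta$.
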